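\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title[Half-turns \& the vanishing viscosity limit]
{Half-turns \& inadmissibility of the vanishing viscosity limit:
a short proof of the Huysmans--Titi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Keywords}: Passive scalar; vanishing viscosity; selection
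principle; entropy admissibility; mixing and unmixing}

\begin{document}

\begin{abstract}
Huysmans and Titi found a bounded, divergence-free vector field on $\T^2$
along which, in the vanishing viscosity limit, every passive scalar is mixed
to a constant and later returns to its initial state. We give a short proof of
their theorem, based on one energy estimate and one identity between
reflections. The same two facts also prove their theorem on non-uniqueness of
the limit.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $u$ be a bounded, divergence-free vector field on $\T^2\times[0,T]$, where
$\T^2=\R^2/\Z^2$. A scalar $f$ carried by $u$ obeys the transport equation
\begin{equation}\label{TE}
\partial_t f+\nabla\cdot(uf)=0. \tag{TE}
\end{equation}
Bounded weak solutions are determined by their initial data when $u$ has
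Sobolev or $BV$ regularity \cite{DL,Amb}, but not in general \cite{Aiz,Dep}. On
the other hand, for every $\nu>0$ the advection-diffusion equation
\begin{equation}\label{ADE}
\partial_t f+\nabla\cdot(uf)-\nu\Delta f=0 \tag{$\nu$-ADE}
\end{equation}
has a unique solution $f^\nu$ with given bounded initial datum $f_0$. One might
hope that $f^\nu$ converges as $\nu\to0$, and that the limit is
entropy-admissible \cite{Daf}, meaning that
$\partial_t\eta(f)+\nabla\cdot(u\,\eta(f))\le0$ for convex $\eta$. Huysmans and
Titi \cite{HT} showed that both hopes are false.

\subsection{Main results}
We reprove the two theorems of \cite{HT} in full. The second is the main
theorem of that paper and our main concern.

\begin{theorem}[Non-uniqueness, \cite{HT}]\label{thm:nonunique}
There are a bounded, divergence-free $u:\T^2\times[0,1]\to\R^2$ and positive
numbers $\nu_N\to0$ such that the following holds for every
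$f_0\in L^\infty(\T^2)$. The sequences $f^{\nu_{2N}}$ and $f^{\nu_{2N+1}}$
converge to renormalised solutions $f^\even$ and $f^\odd$ of \eqref{TE} with
datum $f_0$, weakly-$*$ in $L^\infty(\T^2\times[0,1])$ and strongly in
$L^p(\T^2\times[0,1])$ for $1\le p<\infty$. Unless $f_0$ is constant,
$f^\even\ne f^\odd$, and $f^\nu$ has uncountably many weak-$*$ limit points as
$\nu\to0$.
\end{theorem}

\begin{theorem}[Inadmissibility, \cite{HT}]\label{thm:main}
There is a divergence-free $u:\T^2\times[0,100]\to\R^2$ with $|u|\le1$ such
that the following holds for every $f_0\in L^\infty(\T^2)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item As $\nu\to0$, $f^\nu$ converges weakly-$*$ in
$L^\infty(\T^2\times[0,100])$ to a weak solution $f$ of \eqref{TE} with datum
$f_0$. The map $t\mapsto f(t)\in L^\infty(\T^2)$ is weak-$*$ continuous.
\item For $1\le p<\infty$ and $\epsilon>0$, the convergence is strong in
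$L^p([0,42];L^p)$, $L^p([58,100];L^p)$, $C^0([0,42-\epsilon];L^p)$ and
$C^0([58+\epsilon,100];L^p)$.
\item $f(t)\equiv\int_{\T^2}f_0\,dx$ for $42\le t\le58$.
\item $f(100-t)=f(t)$ for all $t$, and so $f(100)=f_0$.
\item If $f_0$ is not constant, then
$\|f(t)\|_{L^p}=\|f_0\|_{L^p}>\|f(58)\|_{L^p}$ for all $t>58$ and
$1<p\le\infty$. Thus $f$ is not entropy-admissible.
\end{enumerate}
\end{theorem}

\subsection{Previous work}
Rearranging finer and finer cells in finite time goes back to Aizenman
\cite{Aiz} and Depauw \cite{Dep}. De Lellis and Giri \cite{DLG} combined
Depauw's field with its time reflection to show that smoothing the velocity
does not select a solution. Non-selection by vanishing viscosity was proved for
H\"older fields by Colombo, Crippa and Sorella \cite{CCS} and by Armstrong and
Vicol \cite{AV}. In \cite{CCS} there is already a limit that mixes and unmixes,
for one datum and along a subsequence. Theorem \ref{thm:main} requires this for
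all data and for the full limit, and we know of no proof of it other than the
one in \cite{HT}. For positive results on selection, see \cite{MPS,Pit}.

We keep the strategy of \cite{HT}. The field is made of countably many moves,
each oscillating far more finely than those chosen before it, so that a given
viscosity feels only finitely many of them. The moves occupy small areas, so
the one that is only partly felt does little harm. Unmixing comes from time
reflection. We also take from \cite{HT} the rectangular form of Depauw's
vortex, the ordering of times in Section \ref{sec:inad}, and the idea of
obtaining non-uniqueness from a cancellation that depends on parity.

Two further ideas come from elsewhere. Estimating a drift through its stream
function is standard in homogenisation, see \cite{FP,AV}. Treating all data at
once by equalising the two halves of each cell of a repeated bisection was used
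by Hess-Childs and Rowan \cite{HCR}, who do so by dissipation and in the
opposite order of scales.

\subsection{Further comments}
Three changes make the proof short.
\begin{enumerate}[label=(\alph*)]
\item Our only move is the half-turn of a rectangle. Since half a turn has the
same result in either direction, its stream function can be folded to an
arbitrarily small height without changing the resulting map.
\item We compare $f^\nu$ with a Lipschitz inviscid solution that vanishes
wherever the partly felt move acts. One energy estimate then handles all moves
and all viscosities. It replaces the two compactness arguments, the inviscid
uniqueness and renormalisation theory, and the heat equation barrier used in
\cite{HT}.
\item Mixing follows from the identity $A_n\circ\tau_n=\tau_{n+1}\circ A_n$ of
Proposition \ref{prop:reflection}. It replaces the calculus of binary digit
swaps in \cite{HT}, and also the separate construction by shear flows used
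there for Theorem \ref{thm:nonunique}.
\end{enumerate}
The only PDE theory we quote is the textbook theory of \eqref{ADE} for fixed
$\nu>0$.

\subsection{Outline of paper}
Section \ref{sec:notation} contains the definitions and the reflection
identity, and Section \ref{sec:background} recalls the parabolic theory.
Section \ref{sec:vv} reduces the vanishing viscosity limit to a question about
finitely many half-turns. Theorem \ref{thm:nonunique} is proved in Section
\ref{sec:nonunique}. Theorem \ref{thm:main} is proved in Section
\ref{sec:inad}, which does not use Section \ref{sec:nonunique}.

\section{Notation and definitions}\label{sec:notation}

We write $\|\cdot\|$ for the norm of $L^2(\T^2)$,
$\nabla^\perp=(-\partial_2,\partial_1)$, $\bar f_0=\int_{\T^2}f_0\,dx$, and
$q=2^{-1/2}$. Rectangles $R\subset(0,1)^2$ are open and parallel to the axes,
with area $|R|$ and longest side $\ell(R)$.

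\begin{definition}[Weak and renormalised solutions]
A bounded function $f$ is a weak solution of \eqref{ADE} with datum $f_0$, or
of \eqref{TE} if $\nu=0$, when
\[
\int_0^T\!\!\int_{\T^2}f\,(\partial_t\phi+u\cdot\nabla\phi+\nu\Delta\phi)\,dx\,dt
=-\int_{\T^2}f_0\,\phi(\cdot,0)\,dx
\]
for all $\phi\in C_c^\infty(\T^2\times[0,T))$. A weak solution of \eqref{TE} is
renormalised if, for every bounded continuous $\beta$, the function $\beta(f)$
is a weak solution with datum $\beta(f_0)$.
\end{definition}

\begin{definition}[Dyadic half-turns]
The \emph{half-turn} of a rectangle $R$ with centre $c$ is the map equal to
$x\mapsto2c-x$ on $R$ and to the identity elsewhere.

Let $\mathcal Q_0=\{(0,1)^2\}$. Obtain $\mathcal Q_{n+1}$ by bisecting each
cell of $\mathcal Q_n$ into two \emph{children}, halving the range of $x_1$ if
$n$ is even and of $x_2$ if $n$ is odd. A cell $Q\in\mathcal Q_n$ has
$|Q|=2^{-n}$ and $\ell(Q)\le\sqrt2\,q^n$. We define two measure-preserving
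involutions of $\T^2$.
\begin{itemize}
\item The map $\tau_n$ is the half-turn of every cell of $\mathcal Q_n$.
\item Cut each cell of $\mathcal Q_n$, parallel to its bisecting line, into its
first quarter and its remaining three quarters. The map $A_n$ is the half-turn
of every one of these $2^{n+1}$ rectangles.
\end{itemize}
\end{definition}

Number the four quarters of a cell $1,2,3,4$. Then $\tau_n$ pairs $1$ with $4$
and $2$ with $3$, while $A_n$ puts the quarters in the order $1,4,3,2$. So
$A_n$ brings each pair into a single child. The precise statement is as
follows.

\begin{proposition}[Reflection identity]\label{prop:reflection}
For all $n\ge0$, $A_n\circ\tau_n=\tau_{n+1}\circ A_n$ almost everywhere.
\end{proposition}

\begin{proof}
On a cell of $\mathcal Q_n$ take affine coordinates
$(s,y)\in(0,1)\times(-1,1)$, where $s$ is the coordinate being halved. Reading
$s$ modulo $1$, we have almost everywhere
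\[
\tau_n(s,y)=(-s,-y),\qquad A_n(s,y)=(\tfrac14-s,-y),\qquad
\tau_{n+1}(s,y)=(\tfrac12-s,-y).
\]
Both sides of the identity therefore send $(s,y)$ to $(s+\frac14,y)$.
\end{proof}

\begin{remark}\label{rem:means}
The map $\tau_n$ exchanges the two children of each cell of $\mathcal Q_n$.
Hence, if $h$ has mean $\mu$ on every cell of $\mathcal Q_n$ and
$h\circ\tau_n=h$, then $h$ has mean $\mu$ on every cell of $\mathcal Q_{n+1}$.
\end{remark}

\section{Necessary background}\label{sec:background}

\begin{theorem}[Well-posedness for $\nu>0$]\label{thm:wp}
Let $u$ be bounded and divergence-free, $\nu>0$, and $f_0\in L^\infty(\T^2)$.
Then \eqref{ADE} has exactly one bounded weak solution $f^\nu$ with datum
$f_0$. It satisfies $|f^\nu|\le\|f_0\|_{L^\infty}$ and belongs to
\[
\mathcal E=\{w\in L^2([0,T];H^1):\ \partial_tw\in L^2([0,T];H^{-1})\}.
\]
Every $w\in\mathcal E$ lies in $C^0([0,T];L^2)$, and $\|w(t)\|^2$ is absolutely
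continuous with derivative $2\langle\partial_tw,w\rangle$.
\end{theorem}

This is classical, see \cite[\S5.9.2, \S7.1]{Eva} and
\cite[Chapter III]{LSU}. Note that any bounded weak solution lies in
$\mathcal E$, since it solves the heat equation with source
$-\nabla\cdot(uf)\in L^2([0,T];H^{-1})$.

\begin{remark}\label{rem:limits}
We use two immediate consequences of the weak formulation.
\begin{enumerate}[label=(\alph*)]
\item If $\nu_k\to\nu\ge0$, then every weak-$*$ limit point of $f^{\nu_k}$ is a
weak solution with viscosity $\nu$ and datum $f_0$. By uniqueness,
$\nu\mapsto f^\nu$ is therefore weak-$*$ continuous on $(0,\infty)$.
\item For $\phi\in C^\infty(\T^2)$, the functions
$t\mapsto\int f^\nu(t)\phi\,dx$ are Lipschitz, uniformly in $\nu\le1$.
\end{enumerate}
\end{remark}

\section{Vanishing viscosity}\label{sec:vv}

The aim of this section is Theorem \ref{thm:control}, which identifies the
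behaviour of $f^\nu$ for all small $\nu$ when $u$ is built from half-turns. We
begin with the energy estimate. It says that a part of the velocity may be
ignored if its stream function is smaller than the viscosity.

\begin{proposition}[Energy estimate]\label{prop:energy}
In the setting of Theorem \ref{thm:wp}, suppose that $u=v+\nabla^\perp\Psi$,
where $\Psi\in L^\infty([0,T];W^{1,\infty})$ and $|\Psi|\le\nu$. Let $g$ be
Lipschitz on $\T^2\times[0,T]$, with $\partial_tg+v\cdot\nabla g=0$ almost
everywhere. Then for all $t\in[0,T]$,
\[
\|f^\nu(t)-g(t)\|^2\le\|f_0-g(0)\|^2+\nu\int_0^t\|\nabla g(s)\|^2\,ds.
\]
\end{proposition}

\begin{proof}
Since $\nabla^\perp\Psi\cdot\nabla g=-\nabla\cdot(\Psi\nabla^\perp g)$, the
difference $w=f^\nu-g\in\mathcal E$ solves
\[
\partial_tw+u\cdot\nabla w-\nu\Delta w=\nabla\cdot G,\qquad
G=\nu\nabla g+\Psi\nabla^\perp g.
\]
Here $|G|^2=(\nu^2+\Psi^2)|\nabla g|^2\le2\nu^2|\nabla g|^2$. Testing with $w$
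and using $\nabla\cdot u=0$ gives
\[
\frac{d}{dt}\|w\|^2=-2\nu\|\nabla w\|^2-2\int_{\T^2}G\cdot\nabla w\,dx
\le\frac{\|G\|^2}{2\nu}\le\nu\|\nabla g\|^2.\qedhere
\]
\end{proof}

Next we realise a half-turn by a flow with a small stream function.

\begin{definition}[Folded vortex]\label{def:vortex}
A \emph{move} is a pair $(R,I)$ of a rectangle and a bounded open time
interval. If $R$ has centre $c$, width $2a$ and height $2b$, put
\[
\rho(x)=\max\Big\{\frac{|x_1-c_1|}{a},\frac{|x_2-c_2|}{b}\Big\},\qquad
H=\frac{2ab}{|I|}\,(1-\rho^2)\,1_R.
\]
The function $H$ is Lipschitz on $\T^2$. The field $\nabla^\perp H$ runs around
the curves $\{\rho=r\}$, with speed $4ar/|I|$ on the sides of length $2ar$ and
speed $4br/|I|$ on the sides of length $2br$. Each side thus takes time
$|I|/2$. The flow on $\overline R$ is
\[
\Phi_t\big(c+r\gamma(\theta)\big)=c+r\gamma(\theta+t),\qquad 0\le r\le1,
\]
where $\gamma$ is the corresponding piecewise affine, $2|I|$-periodic
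parametrisation of $\partial R-c$. It is Lipschitz in $(x,t)$, and it preserves
area because $\det(\gamma,\gamma')$ is constant. Both $\Phi_{|I|}$ and
$\Phi_{-|I|}$ equal $x\mapsto 2c-x$.

Given a \emph{height} $\delta>0$, put
\[
\psi=\dist(H,2\delta\Z),\qquad \sigma=(-1)^{\lfloor H/\delta\rfloor},\qquad
\Gamma=\{x\in\overline R:H(x)\in\delta\Z\}.
\]
Then $\nabla^\perp\psi=\sigma\nabla^\perp H$ almost everywhere, and
\begin{equation}\label{eq:bounds}
0\le\psi\le\delta,\qquad|\nabla^\perp\psi|\le2\ell(R)/|I|.
\end{equation}
The set $\Gamma$ is a finite union of segments and points. It contains
$\partial R$ and divides $R$ into rings that turn in alternate directions. By
\emph{the flow of the move} we mean the measure-preserving bijections equal to
$x\mapsto\Phi_{\sigma(x)t}(x)$ on $R$ and to the identity elsewhere. At $t=|I|$
this is the half-turn of $R$, for every $\delta$.
\end{definition}

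\begin{remark}\label{rem:lip}
This flow is discontinuous across $\Gamma$, but a function vanishing on
$\Gamma$ stays Lipschitz. Indeed, let $h$ be Lipschitz with $h|_\Gamma=0$. Then
$h_0=h1_{\T^2\setminus R}$ and $h_\pm=h1_{R\cap\{\sigma=\pm1\}}$ have Lipschitz
constants at most $\Lip(h)$. The flow carries $h$ to
\[
h_0+h_+\circ\Phi_{-t}+h_-\circ\Phi_t,
\]
where the last two terms vanish on $\partial R$ and are extended by zero. This
function is Lipschitz in $(x,t)$, with constant at most $C(R,I)\Lip(h)$. The
same holds for finitely many simultaneous moves in disjoint rectangles.
\end{remark}

\begin{definition}[Schedule]\label{def:schedule}
A \emph{schedule} is a sequence of moves $(R_j,I_j)_{j\ge1}$ with
$I_j\subset(0,50)$, not necessarily listed in order of time, such that:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} any two intervals are equal or disjoint, and the moves sharing
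an interval are finite in number and have disjoint rectangles;
\item\label{S2} $M=\sup_j2\ell(R_j)/|I_j|$ is finite;
\item\label{S3} $|R_j|\to0$.
\end{enumerate}
Given heights $\delta_j>0$, let $\psi_j$ and $\Gamma_j$ be as in Definition
\ref{def:vortex}. On $\T^2\times[0,100]$ set
\[
\Psi_j(x,t)=\psi_j(x)\big(1_{I_j}(t)-1_{I_j}(100-t)\big),\qquad
u_j=\sum_{i<j}\nabla^\perp\Psi_i,\qquad u=\sum_{i\ge1}\nabla^\perp\Psi_i.
\]
At each time these sums are finite and their terms live on disjoint rectangles.
So $u_j$ and $u$ are divergence-free and bounded by $M$.

Let $X^j_t$ be the flow of $u_j$, obtained by concatenating the flows of the
moves $i<j$ on $[0,50]$ and retracing them on $[50,100]$. Its trajectories are
$M$-Lipschitz, and it depends only on the heights
$\delta_1,\dots,\delta_{j-1}$. We put
\begin{equation}\label{eq:Fj}
F_j(t)=f_0\circ(X^j_t)^{-1},\qquad\text{so that}\qquad F_j(100-t)=F_j(t).
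\end{equation}
\end{definition}

\begin{theorem}[Control of the limit]\label{thm:control}
Every schedule admits heights $\delta_1>\delta_2>\dots\to0$ such that, for
every $f_0\in L^\infty(\T^2)$, the solutions of \eqref{ADE} along $u$ satisfy
\[
\sup_{\delta_{j+1}\le\nu\le\delta_j}\ \sup_{0\le t\le100}\|f^\nu(t)-F_j(t)\|
\xrightarrow{j\to\infty}0.
\]
\end{theorem}

\begin{proof}
Suppose that $\delta_1,\dots,\delta_{j-1}$ have been chosen, so that $X^j$ is
known. With $s_i=\inf I_i$, consider the set of initial points
\[
Z_j=(X^j_{s_j})^{-1}(R_j)\ \cup\ \bigcup_{i<j}(X^j_{s_i})^{-1}(\Gamma_i).
\]
By \ref{S1} no move is in progress at any time $s_i$, so $X^j_{s_i}$ is a
finite composition of half-turns. Hence $Z_j$ is a finite union of rectangles,
segments and points, and its closure has area $|R_j|$. For $\lambda_j$ large
enough, the Lipschitz function $\chi_j=\min\{1,\lambda_j\dist(\cdot,Z_j)\}$
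therefore satisfies
\begin{equation}\label{eq:cutoff}
\|1-\chi_j\|^2\le2|R_j|.
\end{equation}

For $\phi\in C^1(\T^2)$, let $g(t)=(\chi_j\phi)\circ(X^j_t)^{-1}$. For each
$i<j$, the function $g(s_i)$ vanishes on $\Gamma_i$. Apply Remark \ref{rem:lip}
to the finitely many intervals $I_i$, $i<j$, in order of time, and then use
$g(100-t)=g(t)$. This shows that $g$ is Lipschitz on $\T^2\times[0,100]$, with
\[
|\nabla g|\le K_j\|\phi\|_{C^1},
\]
where $K_j\ge1$ depends only on the schedule and on
$\delta_1,\dots,\delta_{j-1}$. We now choose $0<\delta_j\le(jK_j)^{-2}$, with
$\delta_j<\delta_{j-1}$ if $j>1$. This defines all the heights, independently
of $\phi$ and $f_0$.

Since $g$ is constant along the trajectories of $X^j$, it satisfies
$\partial_tg+u_j\cdot\nabla g=0$ almost everywhere. Moreover, $g(s_j)$ vanishes
on $R_j$, and by \ref{S1} no move $i<j$ acts in $R_j$ during $I_j$. So $g=0$ on
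$R_j\times I_j$, and by symmetry on $R_j\times(100-I_j)$. It follows that
$\nabla^\perp\Psi_j\cdot\nabla g=0$, and hence
\[
\partial_tg+u_{j+1}\cdot\nabla g=0\quad\text{almost everywhere.}
\]

Let $\delta_{j+1}\le\nu\le\delta_j$. Then $u=u_{j+1}+\nabla^\perp\Psi$, where
$\Psi=\sum_{i>j}\Psi_i$ satisfies $|\Psi|\le\delta_{j+1}\le\nu$ by \ref{S1} and
\eqref{eq:bounds}. Proposition \ref{prop:energy} gives
\[
\|f^\nu(t)-g(t)\|\le\|f_0-\chi_j\phi\|+10\sqrt{\delta_j}\,K_j\|\phi\|_{C^1}.
\]
As $X^j_t$ preserves measure, $\|g(t)-F_j(t)\|=\|f_0-\chi_j\phi\|$. Therefore
\[
\|f^\nu(t)-F_j(t)\|\le2\|f_0-\chi_j\phi\|+\frac{10}{j}\|\phi\|_{C^1}.
\]
By \eqref{eq:cutoff} and \ref{S3}, the right-hand side tends to $2\|f_0-\phi\|$
as $j\to\infty$. This can be made arbitrarily small by the choice of $\phi$.
\end{proof}

In what follows, to \emph{perform} $A_n$ or $\tau_n$ during an interval $I$
means to include the move $(R,I)$ for each rectangle $R$ turned by that map.
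These moves are said to have \emph{level} $n$. They satisfy $|R|\le2^{-n}$ and
$\ell(R)\le\sqrt2\,q^n$. Both of our schedules have finitely many moves of each
level, and we list the moves in order of level. Then \ref{S3} is automatic.

\section{Non-uniqueness}\label{sec:nonunique}

We nest the moves so that each new level switches a large half-turn on or off.

\begin{definition}[Alternating schedule]
In this section let $T_m=1-q^m$, $r_n=\frac12(1-q)q^n$ and $c_m=T_m+r_m$, so
that $[T_m,T_{m+1}]=[c_m-r_m,c_m+r_m]$. For all $n\ge m\ge0$, perform
\begin{itemize}
\item $\tau_n$ during the first half of $(c_m-r_n,c_m-r_{n+1})$, and $A_n$
during its second half;
\item $A_n$ during $(c_m+r_{n+1},c_m+r_n)$.
\end{itemize}
These intervals are disjoint and have length at least $\frac14(1-q)^2q^n$, so
this is a schedule. Let $j(N)$ be the index for which $u_{j(N)}$ consists of
exactly the moves of level less than $N$.
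\end{definition}

\begin{proposition}[Parity]\label{prop:parity}
For $m\le n\le N$, the flow of $u_{j(N)}$ from time $c_m-r_n$ to time $c_m+r_n$
equals $\tau_n^{N-n}$ almost everywhere.
\end{proposition}

\begin{proof}
For $n=N$ nothing moves. If the claim holds for $n+1$, then the flow in
question is $A_n\circ\tau_{n+1}^{N-n-1}\circ A_n\circ\tau_n$. This equals
$\tau_n^{N-n}$ by Proposition \ref{prop:reflection}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonunique}]
Take the heights given by Theorem \ref{thm:control}, restrict $u$ to times in
$[0,1]$, and put $\nu_N=\delta_{j(N)}$.

Let $m\le n\le N$ and $t\in[T_m,T_{m+1}]$ with $|t-c_m|\ge r_n$. By Proposition
\ref{prop:parity}, $X^{j(N)}_t$ is composed of the maps $\tau_k^{N-k}$ for
$k<m$, of flows of moves of level less than $n$, and, if $t>c_m$, of
$\tau_n^{N-n}$. Up to null sets, it therefore depends on $N\ge n$ only through
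the parity of $N$. Call the two resulting maps $X^\even_t$ and $X^\odd_t$. For
$t\in[0,1)\setminus\{c_0,c_1,\dots\}$, set
\[
f^\even(t)=f_0\circ(X^\even_t)^{-1},\qquad f^\odd(t)=f_0\circ(X^\odd_t)^{-1}.
\]
By Theorem \ref{thm:control}, $f^{\nu_{2N}}(t)\to f^\even(t)$ and
$f^{\nu_{2N+1}}(t)\to f^\odd(t)$ in $L^2$ at each such time. All these
functions are bounded by $\|f_0\|_{L^\infty}$, so the stated convergences
follow. The limits are weak solutions by Remark \ref{rem:limits}(a). They are
renormalised, because $\beta(f^\even)$ and $\beta(f^\odd)$ are the two limits
for the datum $\beta(f_0)$.

Suppose that $f^\even=f^\odd$ almost everywhere. Near each time $T_m$, each of
them coincides with some $F_j$. The function $F_j$ is weakly continuous in
time, since trajectories are continuous. So the two limits have a common value
$h_m$ at $T_m$. Proposition \ref{prop:parity} with $n=m$ gives $h_{m+1}=h_m$
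for one parity and $h_{m+1}=h_m\circ\tau_m$ for the other. Hence $h_m=f_0$ and
$f_0\circ\tau_m=f_0$ for all $m$. By Remark \ref{rem:means}, $f_0$ has mean
$\bar f_0$ on every cell of every $\mathcal Q_m$, and so is constant.

Finally, suppose that $f^\even\ne f^\odd$. The function
$J(\nu)=\iint f^\nu(f^\even-f^\odd)\,dx\,dt$ is continuous by Remark
\ref{rem:limits}(a), and has different limits along $\nu_{2N}$ and
$\nu_{2N+1}$. Each number strictly between these limits is thus a value of $J$
along some sequence $\nu\to0$. Along a subsequence $f^\nu$ converges
weakly-$*$, and different numbers give different limits.
\end{proof}

\section{Inadmissibility}\label{sec:inad}

We divide $[0,42)$ into consecutive blocks. Block $m$ applies
$\dots,A_{m+2},A_{m+1},A_m$, in this order. Traced backwards through the block,
the points $x$ and $\tau_m(x)$ merge, by the reflection identity. So at the end
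of the block the scalar is invariant under $\tau_m$, whatever it was at the
start.

\begin{definition}[Mixing schedule]\label{def:mixing}
In this section let $T_m=42(1-q^m)$ and $\epsilon_n=42(1-q)q^n$, so that
$T_{m+1}=T_m+\epsilon_m$. For all $n\ge m\ge0$,
\[
\text{perform $A_n$ during }(T_m+\epsilon_{n+1},\,T_m+\epsilon_n).
\]
These intervals are disjoint and have length $42(1-q)^2q^n$. So this is a
schedule, with $M\le2\sqrt2/\big(42(1-q)^2\big)<1$.
\end{definition}

\begin{proposition}[Mixing]\label{prop:mixing}
For this schedule, any heights, and any $f_0\in L^\infty(\T^2)$, the following
hold as $j\to\infty$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $F_j(t)$ converges in $L^2$, uniformly for $t$ in compact subsets of
$[0,42)$. The limit $f(t)$ is the composition of $f_0$ with a
measure-preserving map.
\item For $t\in[42,58]$, $F_j(t)$ converges to $\bar f_0$ weakly-$*$ in
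$L^\infty(\T^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Fix $m$. For $t\in[T_m,T_{m+1}]$, let $Y^j_t=X^j_{T_m}\circ(X^j_t)^{-1}$ be
the backward flow from time $t$ to time $T_m$. Let $n>m$, and let $j,k$ be so
large that $u_j$ and $u_k$ contain all moves of level less than $n$. Their
flows then agree during $[T_m+\epsilon_n,T_{m+1}]$. During
$[T_m,T_m+\epsilon_n]$ no point travels further than $\epsilon_n$. Hence
\[
\dist\big(Y^j_t(x),Y^k_t(x)\big)\le2\epsilon_n
\qquad\text{for all $x\in\T^2$ and $t\in[T_m,T_{m+1}]$.}
\]
So $Y^j_t$ converges to a map $Y_t$, uniformly in $x$ and $t$. For continuous
$h$ it follows that $h\circ Y^j_t\to h\circ Y_t$ uniformly, and in particular
that $Y_t$ preserves measure. By density,
$\sup_t\|h\circ Y^j_t-h\circ Y_t\|\to0$ for every $h\in L^2$. Since
$F_j(t)=F_j(T_m)\circ Y^j_t$ and $F_j(T_0)=f_0$, part (a) follows by induction
on $m$, with
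\begin{equation}\label{eq:block}
f(t)=f(T_m)\circ Y_t\qquad\text{for }t\in[T_m,T_{m+1}].
\end{equation}

(b) Keep $m$ fixed, and write $Y=Y_{T_{m+1}}$. For $n>m$ and large $j$, the
backward flow from time $T_{m+1}$ to time $T_m+\epsilon_n$ is
$B_n=A_{n-1}\circ\dots\circ A_m$. Thus $\dist(Y,B_n)\le\epsilon_n$ everywhere.
Proposition \ref{prop:reflection}, applied $n-m$ times, gives
\[
B_n\circ\tau_m=\tau_n\circ B_n\quad\text{almost everywhere.}
\]
As $n\to\infty$ we have $B_n\to Y$ and $\tau_n\to\mathrm{Id}$ uniformly, so
$Y\circ\tau_m=Y$ almost everywhere. By \eqref{eq:block},
\begin{equation}\label{eq:symmetric}
f(T_{m+1})\circ\tau_m=f(T_{m+1}).
\end{equation}

All moves acting during $[T_m,100-T_m]$ have level at least $m$, and so take
place inside cells of $\mathcal Q_m$. Therefore
\begin{equation}\label{eq:cells}
\int_QF_j(t)\,dx=\int_QF_j(T_m)\,dx\xrightarrow{j\to\infty}\int_Qf(T_m)\,dx
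\end{equation}
for all $Q\in\mathcal Q_m$ and $t\in[T_m,100-T_m]$.

We claim that $f(T_m)$ has mean $\bar f_0$ on every cell of $\mathcal Q_m$.
This is trivial for $m=0$. If it holds for $m$, then \eqref{eq:cells} with
$t=T_{m+1}$ shows that $f(T_{m+1})$ has mean $\bar f_0$ on every cell of
$\mathcal Q_m$. The claim for $m+1$ then follows from \eqref{eq:symmetric} and
Remark \ref{rem:means}.

For $t\in[42,58]$, \eqref{eq:cells} now gives $\int_QF_j(t)\,dx\to|Q|\bar f_0$
for every cell $Q$ of every $\mathcal Q_m$. The indicators of these cells span
a dense subspace of $L^1(\T^2)$, and $|F_j|\le\|f_0\|_{L^\infty}$. This proves
(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u$ be the field of the mixing schedule, with the heights given by Theorem
\ref{thm:control}. Define $f$ on $[0,42)$ by Proposition \ref{prop:mixing}(a).
Put $f(t)=\bar f_0$ on $[42,58]$, and $f(t)=f(100-t)$ on $(58,100]$. Then (iii)
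and (iv) hold.

Every $\nu\le\delta_1$ lies in an interval $[\delta_{j+1},\delta_j]$, and
$j\to\infty$ as $\nu\to0$. So Theorem \ref{thm:control}, Proposition
\ref{prop:mixing} and the symmetry \eqref{eq:Fj} show that, as $\nu\to0$,
\begin{itemize}
\item $f^\nu(t)\to f(t)$ in $L^2$, uniformly on
$[0,42-\epsilon]\cup[58+\epsilon,100]$ for each $\epsilon>0$;
\item $f^\nu(t)\rightharpoonup f(t)$ weakly in $L^2$, for every $t\in[0,100]$.
\end{itemize}
Recall that $|f^\nu|\le\|f_0\|_{L^\infty}$. The first statement then gives
(ii), by H\"older's inequality in $x$ and dominated convergence in $t$. The
second gives weak-$*$ convergence in $L^\infty(\T^2\times[0,100])$, again by
dominated convergence. By Remark \ref{rem:limits}, $f$ is a weak solution of
\eqref{TE} with datum $f_0$, and $t\mapsto\int f(t)\phi\,dx$ is Lipschitz for
smooth $\phi$. As $f$ is bounded, it is weak-$*$ continuous in time. This
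proves (i).

Finally, let $t>58$ and $1<p\le\infty$. Proposition \ref{prop:mixing}(a) gives
$\|f(t)\|_{L^p}=\|f_0\|_{L^p}$. If $f_0$ is not constant, the strict form of
Jensen's inequality gives $\|f_0\|_{L^p}>|\bar f_0|=\|f(58)\|_{L^p}$. In
particular $\int f^2\,dx$ is larger on $(58,100]$ than on $[42,58]$, which the
entropy inequality for $\eta(s)=s^2$ forbids. This proves (v).
\end{proof}

\end{document}
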